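\documentclass{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}

\newcommand\pd{{\partial}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Ill-posedness of the Prandtl equations by duality]
{A short proof by duality of the ill-posedness of the Prandtl equations around a shear flow with general decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76D10, 35R25}


\keywords{Prandtl equations, ill-posedness, shear flow, adjoint equation.}

\begin{abstract}
G\'erard-Varet and Dormy proved that the Prandtl equations are linearly ill-posed in Sobolev spaces around an exponentially decaying shear flow with a non-degenerate critical point, and Liu and Yang removed the assumption of exponential decay. We give a short, self-contained proof of the theorem of Liu and Yang. Instead of constructing an unstable approximate solution, we integrate an arbitrary solution against one explicit function of Gaussian type, supported near the critical point. Up to a small error, the integral satisfies an unstable scalar differential equation. The behavior of the shear flow at infinity never enters.
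\end{abstract}

\maketitle

\section{Introduction and main results}

Prandtl's equations \cite{Pra} govern the thin layer in which a slightly viscous fluid adjusts to the no-slip condition on a wall. When the tangential velocity is monotone in the normal variable, they are locally well-posed. This goes back to Oleinik \cite{Ole}, and proofs in Sobolev spaces are given in \cite{AWXY,MW}. In contrast, a non-degenerate critical point of the velocity profile makes the tangential frequency $k$ grow at a rate of order $\sqrt k$. This instability was found formally by Cowley, Hocking and Tutty \cite{CHT}. G\'erard-Varet and Dormy \cite{GVD} proved the resulting linear ill-posedness for shear flows that converge exponentially at infinity, and Liu and Yang \cite{LY} extended it to shear flows with general decay. The purpose of this note is to give a simpler proof of the latter result.

For a constant outer flow $U_0$, the Prandtl equations in $\{t>0,\ (x,y)\in\T\times\R^+\}$ have the shear solutions $(u_s(t,y),0)$, where
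\begin{equation}\label{heat}
\pd_tu_s=\pd_y^2u_s,\qquad u_s|_{y=0}=0,\qquad \lim_{y\to+\infty}u_s=U_0,\qquad u_s|_{t=0}=U_s.
\end{equation}
Their linearization at such a solution is
\begin{equation}\label{lin}
\begin{cases}
\pd_tu+u_s\pd_xu+v\pd_yu_s-\pd_y^2u=0,\\
\pd_xu+\pd_yv=0,\\
(u,v)|_{y=0}=0,\qquad \lim\limits_{y\to+\infty}u=0.
\end{cases}
\end{equation}

We use the notation of \cite{LY}. The operator $T(t,s)$ takes the value of $u$ at time $s$ to its value at time $t$, and
\[
\|f\|_{W_\alpha^{m,\infty}}=\|e^{\alpha y}f\|_{W^{m,\infty}(\R^+)},\qquad
\h_\alpha^m=H^m\big(\T_x;W_\alpha^{0,\infty}(\R^+_y)\big).
\]
Thus the norm of $e^{ikx}f(y)$ in $\h^m_\alpha$ is comparable to $(1+|k|)^m\|e^{\alpha y}f\|_{L^\infty}$. As in \cite{GVD}, an operator that does not act boundedly between two spaces has norm $+\infty$. The following is \cite[Theorem 1]{LY}, with an explicit range of $\sigma$.

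\begin{theorem}\label{thm}
Let $u_s$ solve \eqref{heat}, with
\[
u_s-U_0\in C^0\big([0,\infty);W_0^{4,\infty}(\R^+)\big)\cap C^1\big([0,\infty);W_0^{2,\infty}(\R^+)\big).
\]
Suppose that $U_s'(a_0)=0$ and $U_s''(a_0)\neq0$ for some $a_0>0$, and let $0<\sigma<\frac12|U_s''(a_0)|^{1/2}$. Then, for all $\delta>0$, $\alpha,m\geq0$ and $\mu\in[0,\frac12)$,
\begin{equation}\label{main}
\sup_{0\leq s<t\leq\delta}\big\|e^{-\sigma(t-s)\sqrt{|\pd_x|}}\,T(t,s)\big\|_{\cl(\h_\alpha^m,\h_0^{m-\mu})}=+\infty.
\end{equation}
\end{theorem}

The next statement also appears in \cite{LY}. Since it involves a loss of $m$ derivatives, we obtain it by showing, after the proof of the theorem, that \eqref{main} in fact holds for every $\mu\geq0$.

\begin{corollary}\label{cor}
For $u_s$ as in Theorem \ref{thm}, and all $\delta>0$ and $\alpha,m\geq0$,
\[
\sup_{0\leq s<t\leq\delta}\|T(t,s)\|_{\cl(\h_\alpha^m,\h_0^0)}=+\infty.
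\]
\end{corollary}

The proof of Theorem \ref{thm} in \cite{LY} builds a growing approximate solution of \eqref{lin} from three pieces. The first is a shear layer profile, which solves a spectral problem for a third order differential equation; its existence is quoted from \cite{GVD}, where it is obtained by spectral theory and asymptotics in the complex plane. The second is a discontinuous outer solution, whose jumps are cancelled by those of the profile. The third is an initial layer, needed because the outer solution decays only as fast as $\pd_yu_s$. De Anna and Kortum \cite{DK1} simplified the first piece. They expressed the profile through the error function, and traced the instability to a harmonic oscillator with shifted spectrum. In \cite{DK2} they glued this profile to an outer solution and proved non-existence for some Gevrey data given at $t=0$, when $U_s$ is compactly supported and exactly quadratic near $a_0$. That question, in which the initial time is fixed, is not treated here.

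Our proof uses none of the three pieces. The unstable mode of \eqref{lin} extends to $y=+\infty$, but we observe that the corresponding mode of the \emph{adjoint} equation is concentrated at the critical point and has an elementary approximate formula. Testing against it requires only Taylor's formula and integration by parts. From \cite{GVD} we keep the idea of following the critical point in time and the final comparison of two growth rates. The oscillator of \cite{DK1} reappears, in dual form, in Section \ref{sec:mech}. Disproving an estimate with a localized approximate solution of the adjoint equation is a classical device, see H\"ormander \cite{Hor}, and testing against wave packets was used by Jeong and Oh \cite{JO} to prove ill-posedness in magnetohydrodynamics. For nonlinear ill-posedness of the Prandtl equations we refer to \cite{GVN,GN}, and for well-posedness in the Gevrey class $2$ to \cite{DGV}.

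Section \ref{sec:lin} contains the whole proof of Theorem \ref{thm}. Section \ref{sec:further}, which is not needed for it, treats arbitrary $\mu$ and three space dimensions.

\section{Linear instability}\label{sec:lin}

We first explain the mechanism on a parabola, then write down the test function for a general shear flow, and finally prove the theorem. Subscripts $t$ and $y$ denote derivatives.

\subsection{Instability mechanism}\label{sec:mech}

For an integer $k\geq1$, put
\[
\kappa=e^{i\pi/4}\sqrt k,\qquad\text{so that}\qquad \kappa^2=ik,\quad \re\kappa=\sqrt{k/2}.
\]
The operator $T(t,s)$ preserves each Fourier mode in $x$. For $u=e^{ikx}f(t,y)$, the equations \eqref{lin} give
\begin{equation}\label{mode}
f_t=f_{yy}-\kappa^2u_sf+\kappa^2(\pd_yu_s)\psi,\qquad \psi(t,y)=\int_0^yf(t,z)\,dz.
\end{equation}
We use \eqref{mode} only in its weak form: if $\phi(t,y)$ is smooth and compactly supported in $y>0$, then
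\begin{equation}\label{weak}
\frac{d}{dt}\int f\phi\,dy=\int f\big(\phi_t+\phi_{yy}-\kappa^2u_s\phi\big)\,dy+\kappa^2\int\psi\,(\pd_yu_s)\,\phi\,dy.
\end{equation}

As motivation, consider the model $u_s=y^2$ on the whole line, and take $\phi=e^{-\kappa y^2/2}$. Then
\[
\phi_{yy}-\kappa^2u_s\phi=-\kappa\phi,\qquad \kappa^2(\pd_yu_s)\phi=-2\kappa\phi_y.
\]
Since $\psi_y=f$, one integration by parts turns \eqref{weak} into
\[
\frac{d}{dt}\int f\phi\,dy=(-\kappa+2\kappa)\int f\phi\,dy.
\]
The nonlocal term amplifies twice as fast as the local terms damp, and the integral grows like $e^{\kappa t}$. For a general shear flow, we will replace $y$ by a smooth square root $p$ of $u_s$ minus its critical value, and $y^2/2$ by a primitive of $p$.

\subsection{Construction of the test function}\label{sec:test}

The change $(x,u_s,v)\mapsto(-x,-u_s,-v)$ preserves \eqref{lin} and the norms, so we may assume that $U_s''(a_0)>0$. Fix $\sigma_0$ with $\sigma<\sigma_0<\frac12U_s''(a_0)^{1/2}$, and a compact interval $J\subset(0,\infty)$, centered at $a_0$, on which $U_s''>4\sigma_0^2$. Let $\chi(y)$ be a smooth cut-off function, supported in the interior of $J$, with $0\le\chi\le1$ and $\chi=1$ near $a_0$.

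It suffices to prove \eqref{main} for small $\delta$. By continuity, we may then assume that $\pd_y^2u_s\geq4\sigma_0^2$ on $[0,\delta]\times J$, and that for $t\leq\delta$ the function $\pd_yu_s(t,\cdot)$ has a zero $a(t)$ in the interior of $\{\chi=1\}$. We work on
\[
K=[t_0,\delta]\times J,\qquad t_0=\delta/2.
\]
Since $t_0>0$, the solution $u_s$ of the heat equation is $C^\infty$ on $K$, and $a(t)$ is $C^\infty$ on $[t_0,\delta]$ by the implicit function theorem. Below, $C$ denotes positive constants that do not depend on $k$, $t$, $y$ or $f$.

Put $c(t)=u_s(t,a(t))$. By Taylor's formula, on $K$ we have
\[
u_s=c+p^2,\qquad
p(t,y)=(y-a)\Big(\int_0^1(1-\theta)\,\pd_y^2u_s\big(t,a+\theta(y-a)\big)\,d\theta\Big)^{1/2},
\]
where $a=a(t)$. The function $p$ is smooth, and
\[
\ell(t):=p_y(t,a(t))=\big(\tfrac12\pd_y^2u_s(t,a(t))\big)^{1/2}\geq\sqrt2\,\sigma_0.
\]
Also $p_y>0$ for $y\neq a$, because $p$ and $2pp_y=\pd_yu_s$ both have the sign of $y-a$. Our test function is $\phi=AE$, extended by zero for $y\notin J$, where
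\begin{equation}\label{test}
A=\frac{\chi}{p_y},\qquad E=e^{-\kappa S},\qquad S(t,y)=\int_{a(t)}^yp(t,z)\,dz.
\end{equation}
As $S$ is comparable to $(y-a)^2$ on $K$,
\begin{equation}\label{gauss}
e^{-C\sqrt k\,(y-a)^2}\leq|E|\leq e^{-\sqrt k\,(y-a)^2/C}.
\end{equation}
Finally, set
\begin{equation}\label{rate}
\lambda(t)=\kappa\ell(t)-\kappa^2c(t),\qquad\text{so that}\qquad \re\lambda\geq\sigma_0\sqrt k.
\end{equation}

\begin{prop}\label{key}
Let $f$ be a bounded solution of \eqref{mode} for $t_0\le t\le\delta$. Then $I(t)=\int fAE\,dy$ satisfies
\begin{equation}\label{ode}
|I|+|I'-\lambda I|\leq Ck^{-1/4}\|f(t)\|_{L^\infty}.
\end{equation}
\end{prop}

\begin{proof}
Using $E_y=-\kappa pE$, $u_s=c+p^2$ and $p_yA=\chi$, we find for $\phi=AE$ that
\begin{align*}
\phi_t+\phi_{yy}-\kappa^2u_s\phi&=\big[A_t+A_{yy}-\kappa(S_tA+2pA_y+p_yA)-\kappa^2cA\big]E,\\
\kappa^2(\pd_yu_s)\phi&=-2\kappa\chi E_y.
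\end{align*}
By the second identity and an integration by parts, the last term of \eqref{weak} equals $2\kappa\int(p_yAf+\chi'\psi)E\,dy$. Hence
\begin{equation}\label{exact}
I'-\lambda I=\int\big[(A_t+A_{yy}+\kappa g)f+2\kappa\chi'\psi\big]E\,dy,
\end{equation}
where
\[
g=(p_y-\ell-S_t)A-2pA_y.
\]

The functions $A$ and $g$ are smooth on $K$ and independent of $k$. We claim that $g=g_y=0$ at $y=a(t)$. At that point $p=0$, $p_y=\ell$ and $S_t=0$, so $g=0$. Near that point $p_yA=1$, and hence $p_yA_y=-p_{yy}A$. Since $S_{ty}=p_t$, it follows that
\[
g_y=(p_{yy}-p_t)A-2p_yA_y=(3p_{yy}-p_t)A\qquad\text{at }y=a(t).
\]
On the other hand, $pp_y=\frac12\pd_yu_s$ solves the heat equation, so
\[
0=(\pd_y^2-\pd_t)(pp_y)=(3p_{yy}-p_t)\,\ell\qquad\text{at }y=a(t).
\]
This proves the claim.

Since $\chi'$ vanishes near $a(t)$, Taylor's formula now gives $|g|+|\chi'|\leq C(y-a)^2$ on $K$. Moreover $|\psi|\leq C\|f(t)\|_{L^\infty}$ on $J$. By \eqref{gauss} and \eqref{exact}, the left side of \eqref{ode} is therefore at most
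\[
C\|f(t)\|_{L^\infty}\int_\R\big(1+\sqrt k\,z^2\big)e^{-\sqrt k\,z^2/C}\,dz\leq Ck^{-1/4}\|f(t)\|_{L^\infty}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

Suppose that the supremum in \eqref{main} is finite. Define $f$ by
\[
e^{ikx}f(t,\cdot)=T(t,t_0)\big(e^{ikx}\chi\,\overline{E(t_0,\cdot)}\,\big).
\]
The function $f(t_0,\cdot)$ is supported in $J$ and bounded by $1$, so its norm in $W_\alpha^{0,\infty}$ is bounded uniformly in $k$. Our assumption thus gives
\begin{equation}\label{upper}
\|f(t)\|_{L^\infty}\leq Ck^\mu e^{\sigma\sqrt k\,(t-t_0)},\qquad t_0\leq t\leq\delta.
\end{equation}
By \eqref{gauss},
\[
I(t_0)=\int\frac{\chi^2|E|^2}{p_y}\Big|_{t=t_0}\,dy\geq C^{-1}k^{-1/4}.
\]
We also have
\[
I(t_0)=e^{-\int_{t_0}^\delta\lambda}\,I(\delta)-\int_{t_0}^\delta e^{-\int_{t_0}^t\lambda}\,(I'-\lambda I)(t)\,dt.
\]
Estimating the right side by \eqref{rate}, \eqref{ode} and \eqref{upper}, and multiplying by $k^{1/4}$, we obtain
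\begin{equation}\label{end}
1\leq Ck^\mu\Big(e^{-(\sigma_0-\sigma)\sqrt k\,\delta/2}+\int_{t_0}^\delta e^{-(\sigma_0-\sigma)\sqrt k\,(t-t_0)}\,dt\Big)\leq Ck^{\mu-1/2}.
\end{equation}
Since $\mu<\frac12$, this is false for large $k$. Theorem \ref{thm} is proved. \qed

\section{Further discussions}\label{sec:further}

We add two extensions. The first comes from correcting the amplitude in \eqref{test} to higher order.

\begin{prop}\label{all}
Under the assumptions of Theorem \ref{thm}, \eqref{main} holds for all $\mu\geq0$.
\end{prop}

\begin{proof}
We keep the setting of Section \ref{sec:test}, and put $h=1/\kappa$ and $q=\pd_yu_s$. All polynomials in $h$ below have coefficients that are smooth on $K$ and independent of $k$. Given such a polynomial $\Lambda=\ell(t)+h\ell_1(t)+\cdots$, redefine $\lambda=\kappa\Lambda-\kappa^2c$, and let
\[
D=p-h\pd_y,\qquad P=2p\pd_y+p_y+S_t+\Lambda-h(\pd_t+\pd_y^2).
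\]
For every smooth $F$,
\begin{equation}\label{conj}
-h\pd_y(FE)=(DF)E,\qquad -h(\pd_t+\pd_y^2-\kappa^2u_s-\lambda)(FE)=(PF)E.
\end{equation}
From \eqref{conj} and $q_t=q_{yy}$ we get $PDF=DPF+qF$ and $P(qF)=qPF+2D(q_yF)$. Therefore, identically in $h$,
\begin{equation}\label{comm}
P(DP-q)=D(P^2-2q_y).
\end{equation}
This is a dual form of a commutation used in \cite{DGV,DK1}.

We claim that for each $n\geq1$ there are polynomials $\Lambda$ and $F=F_0+hF_1+\cdots$, with $F_0>0$, such that $(DP-q)F=O(h^n)$. Note that a smooth function vanishing on $y=a(t)$ is $p$ times a smooth function. In particular $b=(S_t+\ell-p_y)/(2p)$ is smooth. At $h=0$ we have $DP-q=2p^2(\pd_y+b)$, so for $n=1$ we take $\Lambda=\ell$ and $F=F_0=\exp(-\int_a^yb)$.

Suppose that $(DP-q)F=h^nr+O(h^{n+1})$, and write $(P^2-2q_y)F=\sum_jh^jG_j$. Comparing powers of $h$ in \eqref{comm} gives successively $G_0=\dots=G_{n-1}=0$, and then
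\[
pG_n=2pr_y+(p_y+S_t+\ell)r.
\]
At $y=a(t)$ this reads $2\ell r=0$. Hence $r=pr_1$ with $r_1$ smooth. Adding $h^n\ell_n(t)$ to $\Lambda$ and $h^nF_n$ to $F$ replaces $r$ by
\[
p\,\big[r_1+\ell_nF_0+2p(\pd_y+b)F_n\big].
\]
Take $\ell_n=-r_1(t,a(t))$. Then $(r_1+\ell_nF_0)/p$ is smooth, and we make the bracket vanish by solving a regular linear differential equation in $y$ for $F_n$. The claim follows by induction.

Now let $I=\int f\chi FE\,dy$. By \eqref{weak}, \eqref{conj} and an integration by parts using $f=\psi_y$,
\[
I'-\lambda I=-\kappa^2\int\chi\psi E\,(DP-q)F\,dy+O\big(e^{-\sqrt k/C}\big)\|f(t)\|_{L^\infty},
\]
where the last term collects all terms containing a derivative of $\chi$. So the bound on $|I'-\lambda I|$ in \eqref{ode} is multiplied by $k^{1-n/2}$, and the bound on $|I|$ is unchanged. For large $k$ we have $\re F\geq F_0/2$ and $\re\lambda\geq\sigma_0\sqrt k-C$. The argument of Section \ref{sec:proof} then derives from \eqref{upper} the inequality $1\leq Ck^{\mu+(1-n)/2}$ in place of \eqref{end}. For $n>2\mu+1$ and large $k$, this is false.
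\end{proof}

Corollary \ref{cor} follows, since its failure would give \eqref{upper} with $\mu=m$.

The second extension concerns the domain $\T^2_{x,y}\times\R^+_z$. Let $u_s(t,z)$ and $v_s(t,z)$ be solutions of problems of the form \eqref{heat}, with initial values $U_s$ and $V_s$ and with the regularity in Theorem \ref{thm}. The linearized Prandtl equations around $(u_s,v_s,0)$ are
\begin{equation}\label{3d}
\begin{cases}
(\pd_t+u_s\pd_x+v_s\pd_y-\pd_z^2)(u,v)+w\,\pd_z(u_s,v_s)=0,\\
\pd_xu+\pd_yv+\pd_zw=0,\\
(u,v,w)|_{z=0}=0,\qquad\lim\limits_{z\to+\infty}(u,v)=0.
\end{cases}
\end{equation}
Let $T(t,s)$ now be the solution operator for $(u,v)$, let $H^m_\alpha=H^m(\T^2;W^{0,\infty}_\alpha)$, and let $\pd_{\mathcal T}$ be $\pd_x$ or $\pd_y$. The following result is stated in \cite{LY} for $\mu<\frac14$.

\begin{prop}
Suppose that $V_s'U_s''\neq U_s'V_s''$ at some $z_0>0$. Then there is $\sigma>0$ such that, for all $\delta>0$ and $\alpha,m,\mu\geq0$,
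\[
\sup_{0\leq s<t\leq\delta}\big\|e^{-\sigma(t-s)\sqrt{|\pd_{\mathcal T}|}}\,T(t,s)\big\|_{\cl(H_\alpha^m,H_0^{m-\mu})}=+\infty.
\]
\end{prop}

\begin{proof}
We use the reduction of Liu, Wang and Yang \cite{LWY}. The vector $(U_s',V_s')$ is nonzero at $z_0$, and its direction has nonzero derivative there. So at some nearby point $z_1$, where the hypothesis still holds, we have $jU_s'+lV_s'=0$ for some $(j,l)\in\Z^2\setminus\{0\}$. By the hypothesis, $\beta=(jU_s''+lV_s'')(z_1)\neq0$.

If $(u,v)=e^{ik(jx+ly)}(\hat u,\hat v)(t,z)$ solves \eqref{3d}, then $f=j\hat u+l\hat v$ solves \eqref{mode} with the shear flow $ju_s+lv_s$. Any initial value of $f$ is obtained by starting from $(\hat u,\hat v)=(j,l)f/(j^2+l^2)$. If the supremum were finite, we would thus have \eqref{upper} with $\sigma$ replaced by $\sigma\sqrt{|j|+|l|}$. When this number is less than $\frac12|\beta|^{1/2}$, such a bound is excluded by Section \ref{sec:proof} for $\mu<\frac12$, and by the proof of Proposition \ref{all} for every $\mu$.
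\end{proof}

\end{document}
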